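# Large matchings in maximum k-edge-colourable subgraphs: sharp bounds, extremal graphs and recognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The matching number of a graph is at most 5/4 times the size of the largest matching in a maximum 2-edge-colourable subgraph, and Tserunyan characterized the graphs attaining 5/4. We extend both the bound and the characterization to every number $k$ of colours, with sharp constant $(3k-1)/(2k)$. If the matching must be a colour class, we prove the bound $2k/(k+1)$, which is sharp for odd $k$, and again determine all cases of equality. For $k=2$ we show that ratio 5/4 can be recognized in polynomial time, whereas recognizing any other possible ratio is NP-hard. We also prove a sharp stability theorem.

## 1. Introduction

Graphs are finite and simple. The graph $G$ is nonempty and has no isolated vertices. Subgraphs are identified with their edge sets, and colourings are proper edge-colourings. For fixed $k\ge2$, a *maximum subgraph* of $G$ is a spanning $k$-colourable subgraph with as many edges as possible. Write $\nu$ for the matching number, and define:

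- $\mu_k(G)$, the largest size of a matching contained in a maximum subgraph;
- $\alpha_k(G)$, the largest size of a colour class in a $k$-colouring of a maximum subgraph (as in [1]).

Clearly $\alpha_k\le\mu_k\le\nu$. Moreover $\alpha_k=\mu_k$ if $k=2$ or $G$ is bipartite. Indeed, every maximum subgraph $F$ is then bipartite. A colour class covers all vertices of degree $k$, and augmenting it gives a maximum matching $H$ of $F$ that still covers them. By König's theorem, $F-H$ is $(k-1)$-colourable.

### Previous results

The *spanner* is the tree obtained from two 5-vertex paths by joining their centres.

- Mkrtchyan, Musoyan and Tserunyan [8] proved $\nu\le\frac54\alpha_2$.
- Tserunyan [12] characterized equality. The graph must have a spanning forest of spanners satisfying two local conditions and a condition on all alternating closed trails.
- Aslanyan, Mkrtchyan, Petrosyan and Vardanyan [1] proved $\nu\le\frac98\alpha_2$ for cubic graphs. They also showed that a perfect matching of a cubic graph extends to a maximum 3-colourable subgraph.
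- Guo et al. [4] showed that every rational number in $[1,\frac54]$ occurs as $\nu/\alpha_2$, and that $\nu>\alpha_2$ forces a "diamond spanner" subgraph.
- Mo, Qunell, Tserunyan and Zomback [9] characterized $\nu=\alpha_2$ within a class of "saturated" graphs. They asked whether computing $\alpha_2$ is NP-hard.

I know of no earlier sharp bound for general graphs with $k\ge3$, and no earlier polynomial test for Tserunyan's conditions.

### New results

Attaching a *pendant triangle* at $c$ means adding two new vertices adjacent to each other and to $c$. The edge between the new vertices is its *far edge*. An *$f$-factor* is a spanning subgraph with degree function $f$.

**Theorem 1.** For every $k\ge2$,
$$\nu(G)\le\frac{3k-1}{2k}\,\mu_k(G).$$
Equality holds if and only if $G$ has the following form. Take a graph $K$ with vertex partition $A\cup C$. Attach one pendant edge at each $a\in A$, and $t(c)\ge0$ pendant triangles at each $c\in C$, where $t\equiv0$ if $k\ge4$. With $f(a)=k-1$ and $f(c)=k-(k-1)t(c)$, require that:

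- **(a)** $K[C]$ has a perfect matching;
- **(b)** $K$ has an $f$-factor all of whose edges join $A$ to $C$;
- **(c)** no $k$-colourable $f$-factor of $K$ has an edge inside $C$.

For every $k$, some connected bipartite graph attains equality.

The case $k=2$ is the main theorem of [12] in the language of factors, and our proof of it is much shorter.

**Theorem 2.** For every $k\ge3$,
$$\nu(G)\le\frac{2k}{k+1}\,\alpha_k(G).$$
Equality holds if and only if $k$ is odd and $G$ is obtained by attaching one pendant edge at every vertex of a graph $K$ with the following property: $K$ has a $(k-1)$-factor, and every $(k-1)$-factor of $K$ is a disjoint union of copies of $K_k$. This can be tested in polynomial time.

The next two theorems strengthen the case $k=2$ itself.

**Theorem 3.** Whether $\nu(G)/\alpha_2(G)=5/4$ can be decided in polynomial time. For every fixed rational $\rho$ with $1\le\rho<5/4$, deciding whether $\nu(G)/\alpha_2(G)=\rho$ is NP-hard.

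In particular, computing $\alpha_2$ is NP-hard, which answers the question from [9].

**Theorem 4.** Every graph $G$ contains at least $5\nu(G)-6\alpha_2(G)$ vertex-disjoint spanners. For every rational value of $\nu/\alpha_2$ in $[\frac{11}9,\frac54]$, some graph attains this bound.

Thus $\alpha_2\le(\frac45+\varepsilon)\nu$ forces at least $(1-30\varepsilon)\nu/5$ disjoint spanners. The case $\varepsilon=0$ gives Tserunyan's forest.

### Tools

We use the edge-colouring theorems of König and Vizing, and the following standard results.

- **Gallai–Edmonds** [3, §2.2]. Every graph $F$ has a vertex set $X$ such that all components $D$ of $F-X$ are factor-critical and $\nu(F)=|X|+\sum_D(|V(D)|-1)/2$.
- **Vizing's adjacency lemma, weak form** [11]. Suppose $J+xy$ has maximum degree at most $d$ and is not $d$-colourable, while $J$ is $d$-colourable. Then $x$ has a neighbour other than $y$ of degree $d$.
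- The existence of an $f$-factor, with given edges forced or forbidden, is decidable in polynomial time [7].
- The existence of a path of given parity between two vertices is decidable in polynomial time [6]. Hence so is the existence of an even cycle through a given vertex.
- Deciding whether a cubic graph is 3-colourable is NP-complete [5].

The device of maximizing the overlap with a fixed maximum matching comes from [8, 12].

## 2. Proof of Theorem 1

Fix a maximum matching $M$ of $G$. A maximum subgraph $F$ is *$M$-optimal* if $|M\cap F|$ is as large as possible. For such an $F$, let $Z$ be the set of ends of the edges in $M\setminus F$.

**Lemma 5.** Every vertex of $Z$ has degree $k$ in $F$.

*Proof.* Suppose $xy\in M\setminus F$ and colour $i$ is missing at $x$. By maximality of $F$, there is an edge of colour $i$ at $y$, and it is not in $M$. Replacing it by $xy$ increases $|M\cap F|$. ∎

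**Lemma 6.** Every $M$-optimal $F$ satisfies $2k\,\nu(G)\le(3k-1)\nu(F)$. If equality holds, then:

- **(S1)** vertices not covered by $M$ are isolated in $F$;
- **(S2)** every edge of $F\setminus M$ has exactly one end in $Z$;
- **(S3)** the ends of each edge of $M\cap F$ have $F$-degrees $1$ and $k$, or else $k=3$ and they both have $F$-degree 2 and a common $F$-neighbour.

*Proof.* Take a Gallai–Edmonds set $X$ for $F$. For a component $D$ of $F-X$, write $|V(D)|=2r(D)+1$. Let $e(D)$ be the number of $F$-edges from $D$ to $X$, and let $m(D)$ be the number of these in $M$. Put
$$w(D)=e(D)+(k-1)m(D)+(k-1)r(D).$$
Call $D$ *covered* if $M$ covers all its vertices. We claim that covered components satisfy $w(D)\ge k$.

If $m(D)\ge1$ this is clear, and equality means that $D$ is a single vertex of $F$-degree 1. Suppose $m(D)=0$. By parity an edge of $M$ leaves $D$, so $D$ contains a vertex $z\in Z$, which has $F$-degree $k$. If $r(D)=0$, then $w(D)=k$. Otherwise the factor-critical graph $D$ contains an odd cycle, so $k\ge3$, and there are two cases.

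- If $r(D)=1$, then $D$ is a triangle and $e(D)\ge k-2$. Thus $w(D)\ge2k-3\ge k$. Equality requires $k=3$ and that the only $F$-edge leaving $D$ is at $z$.
- If $r(D)\ge2$, then $w(D)\ge2k-2>k$.

This proves the claim. Let $q$ be the number of covered components and let $r=\sum_Dr(D)$. Then
$$kq\le\sum_Dw(D)\le k|X|+(k-1)|X|+(k-1)r. \tag{1}$$
Counting the vertices covered by $M$ gives $2\nu(G)\le|X|+2r+q$. Hence
$$2k\,\nu(G)\le(3k-1)(|X|+r)=(3k-1)\nu(F).$$

If equality holds, it holds throughout (1). Uncovered components then have $w=0$, so they are isolated vertices, and covered components have $w=k$. Each vertex of $X$ has $k$ edges of $F$ leaving $X$. One of these is in $M$, and it ends at a leaf of $F$. Every remaining covered component is a single vertex of $Z$ or a triangle as above. In such a triangle the two vertices of degree 2 are not in $Z$, so $M$ matches them to each other. This gives (S1)–(S3). ∎

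Since $\nu(F)\le\mu_k(G)$, the inequality in Theorem 1 follows.

### Given the stated form and (a), (b), equality is equivalent to (c)

Put $s=|A|+\sum_ct(c)$. Counting the edges of the factor in (b) from both sides gives $k|C|=(k-1)s$. By (a), $G$ has a perfect matching, so
$$\nu(G)=s+\frac{|C|}2=\frac{3k-1}{2k}\,s.$$

Let $F$ be any $k$-colourable subgraph. The $F$-degrees of the two ends of a pendant edge sum to at most $k+1$. The same holds for a far edge, because a triangle is not 2-colourable. Thus
$$2|F|\le k|C|+(k+1)s.$$
Equality holds exactly when $F$ consists of all pendant and far edges, $k-1$ further edges of each pendant triangle, and an $f$-factor $N$ of $K$.

Every $k$-colouring of $N$ extends to such an $F$, using the colours missing at the attachment vertices. By (b) and König's theorem, the bound is attained. So the maximum subgraphs are precisely these extensions of $k$-colourable $f$-factors.

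The pendant and far edges form a matching of size $s$ in $F$. An edge of $N$ inside $C$ enlarges this matching. If $N$ has no such edge, each nontrivial component of $F-A$ has $2t(c)+1$ vertices for its unique vertex $c\in C$, so $\nu(F)\le s$. Therefore $\mu_k(G)=s$ if and only if (c) holds.

For an example, take two copies of $K_{k-1,k}$. Let $C$ consist of the two smaller sides, join these sides by a perfect matching, and set $t\equiv0$. The $f$-factor is unique, so (a)–(c) hold. The resulting $G$ is connected and bipartite. For $k=2$ it is the spanner.

### Equality forces the stated form and (a), (b)

Suppose $2k\nu(G)=(3k-1)\mu_k(G)$. By Lemma 6, *every* $M$-optimal subgraph satisfies (S1)–(S3). Fix one, $F$. Consider an edge $xy\in E(G)\setminus F$ with $d_F(x)<k$. By Lemma 5, $x\notin Z$ and $xy\notin M$.

*Step 1: $y\in Z$.* Suppose not. Assume first that, in some colouring of $F$, a colour $i$ missing at $x$ is not the colour of an $M$-edge at $y$. By maximality $y$ has an edge $yz$ of colour $i$. Then $F+xy-yz$ is $M$-optimal, has the same set $Z$, and violates (S2).

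Such a colour exists if $x$ misses two colours. It also exists if $x$ is a degree-2 vertex of a triangle from (S3). In that case, exchanging the colours of the two non-$M$ edges of the triangle changes the colour missing at $x$ and changes no colour on $M$.

The remaining case is $k=2$ and $d_F(x)=1$. By (S1)–(S3), the nontrivial components of $F$ are 5-vertex paths with centre in $Z$ and end edges in $M$. By maximality, $y$ lies on one of them. Let $c$ be its centre, and let $g$ be the edge at $c$ on the side containing $y$. Then $F-g+xy$ is a disjoint union of paths, so it is $M$-optimal. In it $c$ has degree 1, contradicting Lemma 5.

*Step 2: $k=2$ and $xy$ lies in a pendant triangle at $y$.* Choose a colour missing at $x$, and let $yz$ be the edge of that colour at $y$. Since $y\in Z$, we have $yz\notin M$, so $F'=F+xy-yz$ is $M$-optimal.

By (S1) for $F'$, the vertex $x$ lies on an edge $xx'\in M$, and $xx'\in F$ since $x\notin Z$. By (S3), the degrees of $x$ and $x'$ sum to $k+1$ in both $F$ and $F'$. Hence $z=x'$.

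Since $yx'\in F$ and $yx\notin F$, the edge $xx'$ is not of the triangle type in $F$. So $d_F(x)=1$. In $F'$, the vertex $x$ has exactly two neighbours, and they are nonadjacent in $F'$. Now (S3) forces $k=2$.

It follows that $y$ is the unique $F$-neighbour of $x'$ other than $x$. As $xy$ was an arbitrary edge at $x$ outside $F$, we get $d_G(x)=2$. The same argument applied to $F'$ and the edge $x'y$ gives $d_G(x')=2$. This proves Step 2.

In particular, a vertex not covered by $M$ would be isolated in $G$, so $M$ is perfect. Each edge of $M\cap F$ is either a pendant edge of $G$ or the far edge of a pendant triangle at a vertex of $Z$. In the second case $k\le3$, and $F$ contains exactly $k-1$ further edges of that triangle.

Put $C=Z$, and let $A$ be the set of non-leaf ends of these pendant edges. Then $M\setminus F$ gives (a). By (S2), $F[A\cup C]$ gives (b). The previous subsection now gives (c). ∎

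## 3. Proof of Theorem 2

Write $\nu=\nu(G)$ and $\alpha=\alpha_k(G)$, and fix a maximum matching $M$. In this section, a $k$-colouring of a maximum subgraph $F$ is *optimal* if the class $H$ of colour 1 has size $\alpha$ and, subject to this, $|M\cap F|$ is as large as possible. In an optimal colouring,
$$\text{no edge of }G\text{ has both ends missing colour }1, \tag{2}$$
since otherwise we could give that edge colour 1.

Call an edge of $M$ *heavy* if $H$ covers both its ends, and *light* if $H$ covers exactly one. Let $h$ be the number of heavy edges, and let $z$ be the number of vertices covered by $H$ but not by $M$. Then $2\alpha=\nu+h+z$.

### The inequality

Let $ux$ be light, with colour 1 missing at $u$. Then $ux\in F$, since otherwise it could replace the $H$-edge at $x$. Let $i\ne1$ be its colour.

Consider the maximal path coloured $i$ and $1$ starting at $u$. Its last edge has colour 1, since otherwise swapping its colours would enlarge $H$. So it ends at a vertex $w$ missing $i$, and in particular $w\neq x$. Swapping the path gives an optimal colouring in which $w$ misses 1. By (2), if $w$ lies on an edge of $M$, that edge was heavy before the swap. Assign $ux$ to this heavy edge, or to $w$ itself if $M$ misses $w$.

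Different light edges of colour $i$ have disjoint paths. These paths cannot end at the two ends of one edge, because swapping both would violate (2). So each of the $h+z$ possible targets receives at most one light edge of each colour. Thus $\nu-h\le(k-1)(h+z)$, and
$$\nu\le kh+(k-1)z\le k(2\alpha-\nu).$$
This is the required inequality.

### Equality

Suppose equality holds. Then in every optimal colouring $z=0$, there are $(k-1)h$ light edges, and each heavy edge receives a light edge of every colour $i\ne1$.

*Step 1: degrees.* Let $ww'$ be heavy. Each colour $i\ne1$ is missing at one of its ends. If $ww'\notin F$, it could therefore replace an edge of colour $i$ at its other end, increasing $|M\cap F|$. So $ww'\in F$, and its colour is 1.

The path in colours $i,1$ assigned to $ww'$ ends with this edge. Hence each colour $i\neq1$ occurs at exactly one of $w,w'$, and
$$d_F(w)+d_F(w')=k+1. \tag{3}$$
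A light edge becomes heavy when its path is swapped, so (3) holds for every edge of $M$.

Consequently $2|F|\ge(k+1)\nu=2k\alpha$. Since colour classes have size at most $\alpha$, equality holds here. So vertices missed by $M$ are isolated in $F$, and every class in every $k$-colouring of $F$ has size $\alpha$. As $M\subseteq F$, *every $k$-colouring of $F$ is optimal*.

*Step 2: the edges of $M$ are pendant in $F$.* Put $J=F\setminus(M\cup H)$, and let $W$ be the set of vertices of degree $k-1$ in $J$. The $M$-edge at a vertex of $W$ has colour 1, and by (3) its other end is a leaf. Thus $|W|\le h$.

Let $ux$ be light, with $xy\in H$. The $M$-edge $yv$ is also light, since heavy edges have colour 1. Suppose $J+xy$ could be coloured with $2,\dots,k$. Give colour 1 to $H-xy+ux+yv$. By (3), each remaining edge of $M$ is adjacent to only $k-1$ edges of $F$, so it can be coloured greedily. This produces a class larger than $\alpha$, a contradiction.

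The graph $J+xy\subseteq F\setminus M$ has maximum degree at most $k-1$. By the adjacency lemma, $x$ has a $J$-neighbour in $W$. There are $(k-1)h$ such vertices $x$, all outside $W$. Hence $|W|=h$, each such $x$ has exactly one $F$-neighbour in $W$, and $W$ is independent in $F$.

So every $M$-edge of colour 1 is pendant in $F$. By permuting colours, every $M$-edge is pendant. Let $N$ be the $(k-1)$-regular graph formed by $F\setminus M$ on the non-leaf ends of $M$. Label each vertex of $N$ with the colour of its $M$-edge. Applying the preceding paragraph to each colour gives:

> $(*)$ In every $k$-colouring of $F$, each closed neighbourhood in $N$ contains each label exactly once.

*Step 3: $N$ is a union of cliques.* Let $x,w$ be adjacent in $N$, with labels $i,j$. Swap the maximal path coloured $i,j$ that starts with the pendant edge at $x$. Now $x$ has label $j$, and at most one other label has changed. By $(*)$, that label is the one at $w$, which is now $i$.

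Any other neighbour of $x$ has lost its only neighbour labelled $i$. By $(*)$ it must be adjacent to $w$. Hence all components of $N$ are copies of $K_k$. Within a copy, colour 1 matches up the $k-1$ vertices whose label is not 1, so $k$ is odd.

*Step 4: the other edges of $G$.* Suppose $uy\in E(G)\setminus F$ and $d_F(u)\le1$. Then $y\in V(N)$, since otherwise $u$ and $y$ would miss a common colour. Permute colours so that some edge $yy'\in N$ has colour 1, and let $i$ be the label of $y$.

We may assume that $u$ misses $i$. This is automatic if $u$ and $y$ lie in the same component of $F$. Otherwise we permute the colours in the component of $u$. Now delete $yy'$, give colour 1 to the pendant edges at $y$ and $y'$, and give colour $i$ to $uy$. We obtain a maximum subgraph with a class of size $\alpha+1$, a contradiction.

Thus $G$ is obtained from $K=G[V(N)]$ by attaching one pendant edge at each vertex.

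*Step 5: conclusion.* Let $G$ be obtained in this way from any graph $K$ that has a $(k-1)$-factor. By Vizing's theorem, each such factor together with the pendant edges is $k$-colourable. By counting degrees, these are exactly the maximum subgraphs.

If $G$ attains equality, each of these subgraphs contains the unique perfect matching and has $k\alpha$ edges. Its colourings are therefore optimal, and Step 3 shows that the factor is a union of copies of $K_k$.

Conversely, suppose $k$ is odd and all the factors are such unions. In a $k$-colouring of $K_k$ with its pendant edges, each class has exactly $(k-1)/2$ clique edges and one pendant edge. Hence $\alpha=(k+1)\nu/(2k)$.

Finally, a factor fails to be a union of cliques exactly when it contains $xy$ and $yw$ but not $xw$, for some distinct $x,y,w$. This gives a polynomial test. ∎

## 4. Recognizing the ratio 5/4

### Reduction to alternating trails

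Let $k=2$. In a graph of the form in Theorem 1 satisfying (a) and (b), vertices of $C$ have degree at least 3. Vertices of $A$ have degree at least 2 and are adjacent to leaves. So the attached vertices are exactly the leaves and the degree-2 vertices lying in triangles. We can therefore recover $K,A,C,t$ or reject $G$, and then test (a) and (b). It remains to test (c).

Consider any graph whose edges are labelled red or blue, with some blue edges declared *special*. A path or cycle is special if all its edges are. An edge set is:

- *balanced* if it has equally many red and blue edges at every vertex;
- a *switch* if it is balanced and contains a special edge;
- *good* if it contains no odd special cycle;
- *clean* if it contains no special cycle.

In $K$, make a factor $L$ from (b) red and all other edges blue. Declare the edges inside $C$ special. The $f$-factors are the sets $L\triangle T$ with $T$ balanced. Since $f\le2$, and $f=1$ on $A$, such a factor is 2-colourable exactly when $T$ is good. So (c) fails exactly when a good switch exists. The first part of Theorem 3 thus follows from:

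**Proposition 7.** The existence of a good switch can be decided in polynomial time.

An $f$-factor algorithm decides whether a subgraph contains a switch, by forcing each special edge in turn. Deleting edges one at a time, we can therefore find an inclusion-minimal switch in polynomial time if one exists. The difficulty is to avoid odd cycles.

### Minimal switches

A *lobe at $v$* is an alternating trail from $v$ to $v$ that begins and ends with red edges and does not otherwise visit $v$. The next lemma is a variant of known descriptions of irreducible closed walks [2, 10].

**Lemma 8.** Let $T$ be a minimal switch.

1. Every vertex meets at most two blue edges of $T$. If $v$ meets two, then $T$ contains a lobe $R_v$ at $v$ such that $T\setminus R_v$ is connected and shares only the vertex $v$ with $R_v$.
2. Let $P\subseteq T$ be a special path or cycle. The lobes $R_v$ at the vertices of degree 2 in $P$ are pairwise vertex-disjoint, and each meets $P$ only in $v$.
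3. If $T$ is not clean, it contains a special cycle $Y$ with a vertex $y$ such that $R_v$ is clean for all $v\in V(Y)\setminus\{y\}$.

*Proof.* (1) The set $T$ has no nonempty proper balanced subset, since that subset or its complement would be a smaller switch. Pairing red with blue edges at each vertex therefore arranges $T$ as a single closed alternating trail.

A proper segment between two visits to $v$ has odd length, since otherwise it is balanced. So there are at most two visits. Two visits split $T$ into a lobe $R_v$ and a trail $B_v$ that begins and ends with blue edges.

Suppose these share a vertex $w\ne v$. Traverse $R_v$ from $v$ in a direction that reaches $w$ by a blue edge. Traverse $B_v$ from $v$ in a direction that reaches $w$ by a red edge. The two pieces form a proper balanced subset, a contradiction.

(2) By (1), $R_v-v$ is a component of $T-v$ containing no end of a blue $T$-edge at $v$. Every component of $P-v$ contains such an end, so $R_v$ meets $P$ only in $v$. Another lobe $R_w$ is connected, avoids $v$, and contains $w\notin V(R_v)$. It therefore avoids $R_v$.

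(3) Choose a special cycle $Y$ and $y\in V(Y)$ with $|R_y|$ as large as possible. Suppose that $R_v$ contains a special cycle $Y'$ for some $v\in V(Y)\setminus\{y\}$. Then $v\notin V(Y')$. Since $T$ is connected, it consists of $Y'$ and the disjoint lobes at the vertices of $Y'$. The connected set $T\setminus R_v$ avoids $V(Y')$, so it lies in one of these lobes. But it properly contains $R_y$, contradicting the choice of $(Y,y)$. ∎

### Rerouting

A *link* between distinct vertices $p,q$ is an alternating $p$–$q$ trail that begins and ends with red edges, such that at least one of $p,q$ meets no special edge of the trail. In the next lemma, "admissible" may be read throughout as "clean" or throughout as "good".

**Lemma 9.**

1. Let $X$ be an admissible alternating trail that starts at $p$ with a red edge and has no special edge at $p$. Let $R$ be an admissible lobe at $q\ne p$. If $X$ and $R$ share a vertex, there is an admissible link between $p$ and $q$.
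2. Let $v_0\dots v_m$, with $m\ge1$, be a special path with an admissible lobe at each inner vertex. If there is an admissible link between $v_0$ and $v_m$, then there is an admissible switch.

*Proof.* (1) Follow $X$ to its first vertex $z$ on $R$.

If $z\ne q$, then $R$ passes through $z$ using one edge of each colour. So we can continue alternately along $R$ to $q$, starting with red if $z=p$. If $z=q$, stop if the last edge was red, and otherwise traverse all of $R$.

The two pieces share only $z$, so the resulting trail is admissible. It has no special edge at $p$ if $z\ne p$, and none at $q$ if $z=p$.

(2) We use induction on $m$. Let $S$ be the link and $R_1,\dots,R_{m-1}$ the lobes. By symmetry, assume $S$ has no special edge at $v_0$.

Suppose $S,R_1,\dots,R_{m-1}$ are pairwise vertex-disjoint, which includes the case $m=1$. They are then edge-disjoint from the path, and their union with it is a switch. In this switch $v_0$ meets one special edge and each inner vertex of the path meets two. So no special cycle uses an edge of the path, and the switch is admissible.

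Otherwise (1) gives an admissible link between $v_i$ and $v_j$ for some $0\le i<j<m$, and induction applies. ∎

**Lemma 10.** The existence of a clean switch can be decided in polynomial time.

*Proof.* Find a minimal switch $T$. Answer no if there is none, and yes if $T$ is clean. Otherwise take $Y,y$ from Lemma 8(3), delete from the graph an edge $e$ of $Y$ at $y$, and repeat. We must show that this deletion preserves the existence of a clean switch.

Let $T'$ be a minimal clean switch. We may assume $e\in T'$. The set $T'$ is also a minimal switch. The component containing $e$ of its special edges is therefore a path $P$, with ends $p,q$.

Remove from $T'$ the edges of $P$ and of the lobes at the inner vertices of $P$. What remains has one excess red edge at each of $p,q$, is balanced elsewhere, and has no special edge at $p$. Pairing red with blue edges at each vertex yields a clean $p$–$q$ link avoiding $e$.

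The graph $(P\cup Y)-e$ is connected, so it contains a special $p$–$q$ path. Each inner vertex of this path is an inner vertex of $P$ or a vertex of $Y$ other than $y$. It therefore has a clean lobe avoiding $e$, taken from $T'$ or $T$ respectively. Lemma 9(2), applied in the graph without $e$, gives a clean switch. ∎

### Proof of Proposition 7

A *gadget at $v$* is a 5-cycle $vabcdv$ with four new vertices. Its edges are blue, red, blue, red, blue in this order, and only $bc$ is special. A balanced set contains all or none of these edges. A lobe at $v$ contains none of them.

Call $v$ *free* if it has a clean lobe. In a graph with no clean switch, $v$ is free exactly when adding a gadget at $v$ creates a clean switch. Indeed, a clean lobe together with the gadget is a clean switch, and the converse follows from Lemma 8(1). So in such a graph Lemma 10 finds all free vertices.

Call $y$ *eligible* if it lies on an even special cycle whose other vertices are all free. Once the free vertices are known, this is testable in polynomial time. Now run the following procedure.

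1. If there is a clean switch, answer yes.
2. Otherwise, if some eligible vertex has no gadget, add a gadget there and return to step 1.
3. Otherwise answer no.

New vertices lie on no special cycle, so only original vertices receive gadgets. The procedure therefore runs in polynomial time.

*The answer yes is correct.* It suffices to show that if a good switch exists after step 2, then one existed before it. Let the gadget be added at $y$, with $Y$ the even cycle witnessing eligibility. By Lemma 8(1), a minimal good switch using the new gadget supplies a good lobe at $y$ in the old graph. So every vertex of $Y$ has a good lobe in the old graph.

If these lobes are pairwise vertex-disjoint, their union with $Y$ is a good switch. Otherwise Lemma 9(1) gives a good link between two vertices of $Y$. Lemma 9(2), applied to an arc of $Y$, then gives a good switch.

*The answer no is correct.* Suppose the final graph has a good switch. Choose one with the fewest special cycles, and minimal subject to that. It is not clean, so Lemma 8(3) gives $Y$ and $y$. The cycle $Y$ is even, so $y$ is eligible and has a gadget. This gadget together with $R_y$ is a good switch with fewer special cycles, a contradiction. ∎

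## 5. Every other ratio is NP-hard

An *even 2-factor* is a 2-factor all of whose cycles are even. A cubic graph has one exactly when it is 3-colourable.

For a graph $\Gamma$ and an edge $e=vw$, construct $G(\Gamma,e)$ as follows. Replace $e$ by a path $vpp'q'qw$. Add a spanner consisting of the paths $l_1a_1ca_2l_2$ and $l_3a_3c'a_4l_4$ and the edge $cc'$. Add the edges $a_1p$ and $a_3q$.

**Claim.** Suppose $\Gamma$ has an even 2-factor. Then $G(\Gamma,e)$ satisfies $\alpha_2=\nu$ if and only if $\Gamma-e$ has an even 2-factor.

*Proof.* Let $G(\Gamma,e)$ have $n$ vertices. It has a perfect matching, since $\Gamma-e$ does. A 2-colourable subgraph has at most $n-2$ edges. Equality means that the four leaves have degree 1 and all other vertices have degree 2. There are exactly two kinds of such subgraphs.

- Those omitting $cc'$ consist of the two 5-vertex paths of the spanner and a subdivided even 2-factor of $\Gamma$ through $e$. They have no perfect matching.
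- Those containing $cc'$ consist of $l_2a_2cc'a_4l_4$, the path $l_1a_1pp'q'qa_3l_3$, and an even 2-factor of $\Gamma-e$. They have a perfect matching.

By hypothesis at least one kind exists, and the claim follows. ∎

Given a cubic graph on $n_0\ge6$ vertices, obtain it from $\Gamma_0=K_{n_0}$ by successive deletions $\Gamma_i=\Gamma_{i-1}-e_i$. Note that $\Gamma_0$ has an even 2-factor. Let $G'$ be the disjoint union of the graphs $G(\Gamma_{i-1},e_i)$. Both $\nu$ and $\alpha_2$ are additive over disjoint unions.

If the cubic graph has an even 2-factor, then so does every $\Gamma_i$, and $\alpha_2(G')=\nu(G')$. Otherwise, applying the claim at the first $\Gamma_i$ without one gives $\alpha_2(G')<\nu(G')$.

Finally write $\rho=a/b<5/4$ with positive integers $a\ge b$, and put $N=\nu(G')$. Add to $G'$ a further $(a-b)N$ disjoint spanners and $(5b-4a-1)N$ isolated edges. The resulting graph has
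$$\nu=aN,\qquad \alpha_2=\alpha_2(G')+(b-1)N.$$
Its ratio is $\rho$ exactly when the cubic graph is 3-colourable. This completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

Let $k=2$, and take $M$, an $M$-optimal $F$, and $Z$ as in Section 2. For a component $P$ of $F$, let $n_M(P)$ be the number of its vertices covered by $M$. Give $P$ the weight $\frac52n_M(P)-6\nu(P)$. The total weight is
$$5\nu(G)-6\nu(F)\ge5\nu(G)-6\alpha_2(G).$$

Call $P$ *full* if it is a path on an odd number $2r+1$ of vertices, all covered by $M$. Every other component satisfies $n_M(P)\le2\nu(P)$.

By parity, a full path contains a vertex of $Z$. By Lemma 5 its ends are not in $Z$, so its end edges lie in $M$. Hence its first two and last two vertices lie outside $Z$. It follows that $r\ge2$, that the path has at most $2r-3$ vertices in $Z$, and that each of these is the centre of a 5-vertex subpath.

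A full path has weight $\frac52-r$. Call it *short* if $r=2$. Exactly one edge of $M$ leaves a short path, and it does so at the centre. We may therefore partition the components into groups of the following kinds.

- **Two short paths joined by an edge of $M$.** The group has weight 1 and contains a spanner.
- **A non-full component $P$, with the $j$ short paths joined to it by $M$.** Here $j\le n_M(P)\le2\nu(P)$, so the weight is at most $5\nu(P)-6\nu(P)+\nu(P)=0$.
- **A full path with $r\ge3$, with the $j$ short paths joined to it by $M$.** The weight is $\frac52-r+\frac j2\le1$. It is negative if $j=0$, and the group contains a spanner if $j\ge1$.

Every group has weight at most 1, and every group of positive weight contains a spanner. This proves the bound.

For sharpness, take a path $v_1\dots v_7$, and join each of $v_3,v_4,v_5$ to the centre of its own new 5-vertex path. This tree has $\nu=11$. Its only subgraph with degree 1 at every leaf and degree 2 elsewhere is the union of the four paths, so $\alpha_2=9$. Every spanner in the tree contains $v_4$. So the largest number of disjoint spanners is $1=5\cdot11-6\cdot9$. Disjoint unions of copies of this tree and of the spanner attain the bound at every rational ratio in $[\frac{11}9,\frac54]$. ∎

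## 7. What is not settled here

For even $k\ge4$, Theorem 2 shows that $2k/(k+1)$ is never attained. We do not determine the best constant for $\alpha_k$ in non-bipartite graphs in that case. We also do not determine the complexity of condition (c) for $k\ge3$ in general. For bipartite graphs it is an $f$-factor test, since colourability is automatic.
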